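\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\av}[1]{\big\langle #1\big\rangle}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\cof}{\operatorname{cof}\nabla^2}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Exact periodicity of energy-minimizing wrinkles\\ at a plane to wrinkles transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study global minimizers of the F\"oppl--von K\'arm\'an energy of a stretched strip which stays flat in one part and wrinkles in the other, for a class of prestrains growing quadratically from the transition line. Under a spectral condition on the prestrain we prove that every minimizer is exactly periodic, as soon as the thickness is below a threshold which does not depend on the length of the strip. The period determines the minimizer up to translations. Apart from borderline cases, the condition is also necessary for the wrinkles to be asymptotically sinusoidal, and we construct a prestrain whose minimizers have no period comparable to the wavelength. The proof is by duality: we transport the stress of a periodic solution along the local phase of an arbitrary competitor, and add a slowly varying stress which penalizes defects.
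\end{abstract}

\section{Introduction}

This paper asks whether the wrinkles that minimize the energy of a thin elastic sheet form a periodic pattern.

In the physics literature periodicity is usually assumed: one takes an out-of-plane displacement $f(x)\sin(qy)$ and optimizes $f$ and $q$ \cite{CM,DSC}. The ansatz-free analysis of tensile wrinkling has mainly described the energy. For a stretched annulus of thickness $h$, Bella and Kohn \cite{BK} proved that the minimum exceeds the relaxed energy $\mathcal E_0$ by a term of order $h$. To isolate the transition between the flat and the wrinkled region, Bella \cite{B} introduced an energy $E_h$ on a strip which is pulled in the $x$-direction and has excess length $g(x)=x$ in the $y$-direction. He showed that $(\min E_h-\mathcal E_0)/h$ converges. Bella and Marziani \cite{BM} computed the corresponding $\Gamma$-limit, a convex functional of the distribution of wrinkle frequencies, and Marziani \cite{Ma} did the same for the annulus.

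In these works the excess length grows linearly. This excludes a single frequency, because the amplitude $\sqrt{2g}$ has infinite Dirichlet energy. For quadratic growth both \cite{BM} and \cite{Ma} expect one frequency. Confirming this for the $\Gamma$-limit would still leave the pattern undetermined, since the limit does not see a drifting phase, slow modulations of the amplitude, or sparse defects.

We work instead with the minimizers of $E_h$ at positive thickness. For a class of quadratically growing prestrains we identify a one-dimensional spectral condition (S) and prove the following.
\begin{itemize}
\item If (S) holds and $h<h_0$, every global minimizer is \emph{exactly periodic}, with period of order $\sqrt h$ (Theorem~\ref{thm:main}). The threshold $h_0$ is independent of the length of the strip, so at fixed thickness the number of wrinkles may be arbitrarily large.
\item If (S) fails strictly, minimizers stay away from all single-frequency profiles. For some prestrains they have no period of order $\sqrt h$ at all (Theorem~\ref{thm:converse}). Thus quadratic growth alone does not imply one frequency.
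\end{itemize}

Periodicity of global minimizers is known for few continuum models. Müller \cite{Mu} proved it for a one-dimensional singularly perturbed problem. In higher dimensions, Giuliani and Müller \cite{GM} treated a model of martensitic twinning, and Daneri and Runa \cite{DR}, following Goldman and Runa \cite{GR}, a local/nonlocal model for stripes. These higher-dimensional proofs use reflection positivity. We know of no such structure for plates, and of no earlier periodicity theorem for wrinkles under nonuniform confinement.

We bound the membrane energy from below by testing with self-equilibrated stresses. This is classical; see \cite{T} for its use in the limit $h\to0$. The main point is to adapt the test stress to the competitor. The proof has three steps.
\begin{enumerate}
\item We construct a periodic critical point $U_*$ whose stress is nearly independent of $y$ (Proposition~\ref{prop:per}).
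\item To an arbitrary competitor we assign a local phase and a local amplitude (Lemma~\ref{lem:phase}), and we transport the stress of $U_*$ along this phase. Using the phase as a coordinate is borrowed from the stability theory of wave trains \cite{DSSS}. Here the competitor is not assumed close to $U_*$, and its amplitude may vanish or be large.
\item The transported stress produces errors where the amplitude differs from that of $U_*$. A second, slowly varying stress gains more than these errors (Proposition~\ref{prop:low}).
\end{enumerate}

Section~\ref{sec:setting} contains the model and the main results, and Section~\ref{sec:prel} the dual form of the energy. The periodic solution is constructed in Section~\ref{sec:up}. The lower bound and the periodicity theorem are proved in Section~\ref{sec:low}. Section~\ref{sec:conv} treats prestrains which violate (S).

\section{Setting of the problem and main results}\label{sec:setting}

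\noindent\textbf{Notation.}
\begin{enumerate}[label=$(\alph*)$]
\item $I=(-1,1)$. Subscripts $x,y,z$ denote partial derivatives, and $f_\pm$ or $f^\pm$ the positive and negative parts of $f$.
\item For $\varphi=\varphi(x)$, $\|\varphi\|$ is the norm of $L^2(I)$. For a periodic function $v$ of one variable, $\fint v$ is its mean and $\|v\|^2=\fint|v|^2$. Its \emph{spectrum} is the set of frequencies in its Fourier series.
\item For $f(x,y)$ periodic in $y$ we write $\av f=\int_I\fint f\,dy\,dx$.
\item Constants, also those in $\lesssim$ and $\asymp$, and terms $o(1)$ never depend on the length $\ell$ of the strip.
\end{enumerate}

\noindent\textbf{The model.} Let $\ell\ge1$. The in-plane displacement $w\in H^1$ and the out-of-plane displacement $u\in H^2$ are defined on $I\times(\mathbb R/2\ell\mathbb Z)$. The energy per unit length is
\begin{equation}\label{energy}
E_h(w,u)=\av{|e(w)+\tfrac12\nabla u\otimes\nabla u-g(x)\,e_2\otimes e_2|^2+h^2|\nabla^2u|^2-2\partial_xw_1}.
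\end{equation}
Here $e(w)$ is the symmetric gradient, and the last term is the work of the tensile loads at $x=\pm1$. For $\ell=1$ and $g(x)=x$ this is the energy of \cite{B,BM}.

\begin{definition}[Admissible prestrains]\label{def:adm}
A function $g\in C([-1,1])$ is \emph{admissible} if:
\begin{enumerate}[label=$(\roman*)$]
\item the wrinkled region $\omega=\{g>0\}$ is $(0,1]$, or $(0,x_1)$ with $x_1<1$; the set of transition points is $\Gamma=\{0\}$ or $\Gamma=\{0,x_1\}$, respectively;
\item $-C\operatorname{dist}(x,\Gamma)^2\le g(x)<0$ outside $\omega\cup\Gamma$;
\item $b:=\sqrt{2g_+}$ belongs to $W^{2,\infty}(\omega)$, $|b''|\le Cb$ in $\omega$, and $b'(1)=0$ if $1\in\omega$.
\end{enumerate}
\end{definition}

By uniqueness for linear ODEs, $b\asymp\operatorname{dist}(\cdot,\Gamma)$ in $\omega$, so $g$ grows quadratically. Wrinkles of wavenumber $k/\sqrt h$ which absorb the excess length formally cost $h(k^{-2}\|b'\|^2+k^2\|b\|^2)$. The best wavenumber and the associated compressive stress are
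\[
k_*^2:=\frac{\|b'\|}{\|b\|},\qquad \lambda:=k_*^2-\frac{b''}{k_*^2\,b}\in L^\infty(\omega).
\]
On $\mathcal H:=\{\varphi\in H^1(I):\varphi=0\text{ outside }\omega\}$ define
\[
q^\infty_k(\varphi):=\int_\omega k^{-2}\varphi'^2+(k^2-\lambda)\varphi^2\,dx .
\]
The form $q^\infty_{k_*}$ is nonnegative, and its kernel is spanned by the positive eigenfunction $b$.

\begin{definition}[Single-frequency condition]
We say that $g$ satisfies (S) if there is $c_0>0$ with
\begin{equation}\tag{S}
k^2q^\infty_k(\varphi)\ge c_0(k^2-k_*^2)^2\|\varphi\|^2\qquad\text{for all }k>0,\ \varphi\in\mathcal H .
\end{equation}
\end{definition}

\begin{theorem}[Periodicity]\label{thm:main}
Let $g$ be admissible and satisfy {\rm(S)}. There is $h_0=h_0(g)>0$ such that the following holds for all $0<h<h_0$ and all $\ell\ge1$.
\begin{itemize}
\item[a)] Every minimizer $(w,u)$ of $E_h$ is periodic in $y$ with minimal period $2\pi\sqrt h/\kappa$, where $\kappa=k_*+o(1)$ as $h\to0$.
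\item[b)] Two minimizers with the same $\kappa$ coincide up to a translation in $y$ and additive constants. The values of $\kappa$ of any two minimizers differ by $O(\sqrt h)$.
\item[c)] After a translation in $y$,
\[
u=\frac{\sqrt{2h}}{\kappa}\,b(x)\sin\frac{\kappa y}{\sqrt h}+\tilde u,\qquad\av{h^{-1}\tilde u_x^2+\tilde u_y^2}=o(1),
\]
and $\min E_h=-2+\|g_-\|^2+2\|b\|\|b'\|\,h+o(h)$.
\end{itemize}
\end{theorem}

\begin{theorem}[Loss of the single frequency]\label{thm:converse}\leavevmode
\begin{itemize}
\item[a)] Let $g$ be admissible, and let $q_k^\infty(\varphi)<0$ for some $k>0$ and $\varphi\in\mathcal H$. There is $c>0$ such that, for small $h$ and all $\ell\ge1$, every minimizer satisfies $\av{|u_y-\Re(\psi(x)e^{iqy})|^2}\ge c$ for all $q\in\frac\pi\ell\mathbb Z$ and $\psi\in L^2(I;\mathbb C)$.
\item[b)] There is an admissible $g$ such that, for any choice of $\ell=\ell(h)\ge1$ and of minimizers, the minimal period $p_h$ of $u$ satisfies $p_h/\sqrt h\to\infty$ as $h\to0$.
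\end{itemize}
\end{theorem}

\begin{remark}
\begin{enumerate}[label=$(\roman*)$]
\item Condition (S) holds whenever $\operatorname{osc}_\omega(b''/b)\le5$ (Lemma~\ref{lem:crit}). Examples are $b=\sin(\pi x/2)$ on $(0,1]$ and $b=\sin(\pi x/x_1)$ on $(0,x_1)$. Another is $g=x|x|/2$ on $[-1,\frac34]$, continued by $b''=-\xi^2b$, where $\xi\in(0,\sqrt5)$ solves $\xi\tan(\xi/4)=\frac43$.
\item The condition $b'(1)=0$ is needed only if the wrinkles reach the loaded edge. Without it $\lambda$ would contain a Dirac mass at $x=1$. We do not treat that case, nor the linear profile $g=x$.
\end{enumerate}
\end{remark}

\section{Preliminaries}\label{sec:prel}

As in \cite{B,BM} we set $L=h^{-1/2}$ and $U(x,y)=Lu(x,y/L)$. Then $U$ has period $P=2\ell L$, and its positive frequencies lie in $\K=\frac{2\pi}P\{1,2,\dots\}$. We write
\begin{equation}\label{fourier}
U=\bar u(x)+\sqrt2\sum_{k\in\K}k^{-1}\Im\big(\varphi_k(x)e^{iky}\big),\qquad\rho_U(x):=\fint U_y^2\,dy=\sum_k|\varphi_k|^2,
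\end{equation}
and
\[
B(U):=\av{U_x^2+U_{yy}^2+2L^{-2}U_{xy}^2+L^{-4}U_{xx}^2}.
\]
A \emph{stress} is a periodic field
\[
\Sigma=-\sigma(x)\,e_2\otimes e_2+\cof\Phi,\qquad\cof\Phi=\begin{pmatrix}\Phi_{yy}&-\Phi_{xy}\\-\Phi_{xy}&\Phi_{xx}\end{pmatrix},
\]
with $\sigma\in L^2(I)$, $\Phi\in H^2$, and $\Phi=\Phi_x=0$ at $x=\pm1$. We use the norm $\|\Sigma\|_L^2=\av{L^2\Sigma_{11}^2+2\Sigma_{12}^2+L^{-2}\Sigma_{22}^2}$, with scalar product $(\cdot,\cdot)_L$, and set
\[
\mathcal L(U,\Sigma):=B(U)+\av{\Sigma\nabla U\cdot\nabla U}-2\av{g\Sigma_{22}}-\|\Sigma\|_L^2 .
\]

\begin{lemma}[Dual form of the energy]\label{lem:dual}
For given $u$, the minimizer $w$ of $E_h(\cdot,u)$ is unique up to constants, and
\begin{equation}\label{F}
F(U):=L^2\big(\min_wE_h(w,u)+2\big)=\max_\Sigma\mathcal L(U,\Sigma)=B(U)+L^2\big\|\tfrac12\rho_U-g\big\|^2+N(U).
\end{equation}
Here $N(U)$ is the maximum of $\av{\cof\Phi\,\nabla U\cdot\nabla U}-\|\cof\Phi\|_L^2$ over those $\Phi$ with zero mean in $y$. The maximizing stress is unique; it consists of this $\Phi$ and of $\sigma=L^2(g-\rho_U/2)$. Moreover
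\begin{equation}\label{Nup}
0\le N(U)\le L^{-2}\av{(\partial_y^{-2}\det\nabla^2U)^2},
\end{equation}
where $\partial_y^{-2}$ acts on the part with zero mean in $y$.
\end{lemma}
\begin{proof}
Let $T=\frac12\nabla u\otimes\nabla u-g\,e_2\otimes e_2$. Completing the square gives
\[
E_h+2=\av{|e(w-xe_1)+T|^2+u_x^2+h^2|\nabla^2u|^2}.
\]
By Korn's inequality the symmetric gradients form a closed subspace of $L^2$, and periodic infinitesimal rigid motions are constant. The minimum of the first term is therefore the maximum of $\av{2S:T-|S|^2}$ over symmetric $S$ with $\operatorname{div}S=0$ and $Se_1=0$ at $x=\pm1$. The zero Fourier mode of such an $S$ is a multiple of $e_2\otimes e_2$, and a mode $q\ne0$ has the Airy function $-S_{11}/q^2$. Substituting $(S_{11},S_{12},S_{22})=(\Sigma_{11},L^{-1}\Sigma_{12},L^{-2}\Sigma_{22})$ and maximizing separately over the zero mode gives \eqref{F}. Finally $\av{\cof\Phi\,\nabla U\cdot\nabla U}=-2\av{\Phi\det\nabla^2U}$ and $\|\cof\Phi\|_L^2\ge L^2\av{\Phi_{yy}^2}$, which yields \eqref{Nup}.
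\end{proof}

The functional $F$ is smooth and weakly lower semicontinuous on $H^2$, and coercive modulo constants. In particular, minimizers exist.

\begin{lemma}[Local $L^4$ bounds]\label{lem:L4}
Let $C$ be an interval of length $\asymp1$, and $C^+$ the concentric interval of triple length. If
\[
\int_{I\times C^+}V_x^2+V_y^2+V_{yy}^2+L^{-2}V_{xy}^2+L^{-4}V_{xx}^2\le1,
\]
then $\|V_y\|_{L^4(I\times C)}\lesssim1$ and $\|V_x\|_{L^4(I\times C)}\lesssim L^{3/4}$.
\end{lemma}
\begin{proof}
For a cutoff $\varsigma(y)$ we have $\frac d{dx}\int\varsigma V_y^2dy=-2\int(\varsigma V_y)_yV_xdy$, so $\sup_x\int_CV_y^2dy\lesssim1$. Also $\int_I\sup_{y\in C}V_y^2\,dx\lesssim1$. The product of these bounds controls $\iint V_y^4$. For $f=V_x$ use
\[
\iint f^4\le\int\sup_yf^2\,dx\int\sup_xf^2\,dy\lesssim L\cdot L^2.\qedhere
\]
\end{proof}

\begin{lemma}[An explicit criterion]\label{lem:crit}
If $g$ is admissible and $\operatorname{osc}_\omega(b''/b)\le5$, then {\rm(S)} holds.
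\end{lemma}
\begin{proof}
Let $m=-b''/b$, $s=k_*^2$ and $t=k^2-s$. Then $s^2=\int mb^2/\int b^2\ge\pi^2/4$, hence $|m-s^2|\le5$. A computation gives
\[
k^2q_k^\infty(\varphi)=\int_\omega(\varphi'^2-m\varphi^2)+t^2\|\varphi\|^2-\frac ts\int_\omega(m-s^2)\varphi^2 .
\]
Write $\varphi=\beta b+\psi$ with $\int\psi b=0$. The first spectral gap of $-\partial_x^2$ on $\mathcal H$ is at least $2\pi^2$. By the min-max principle the first integral is at least $(2\pi^2-5)\|\psi\|^2$. The last integral equals $\int(m-s^2)\psi(2\beta b+\psi)$, which is at most $10\|\psi\|\|\varphi\|$ in modulus. The claim follows from $100/s^2\le400/\pi^2<4(2\pi^2-5)$.
\end{proof}

\section{Upper bound: the periodic solution}\label{sec:up}

In this section and the next, $g$ is admissible and satisfies (S), and $L$ is large. Let $\alpha_k=k^{-2}+2L^{-2}$ and
\[
\mathcal J_k(\varphi)=\int_I\alpha_k\varphi'^2+k^2\varphi^2+L^2\big(\tfrac12\varphi^2-g\big)^2dx,\qquad j(k)=\min_{H^1(I)}\mathcal J_k .
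\]
For each $\kappa\in[k_*/2,2k_*]$ fix a minimizer $b_L\ge0$ of $\mathcal J_\kappa$. It satisfies
\begin{equation}\label{EL1}
-\alpha_\kappa b_L''+\kappa^2b_L=\lambda_Lb_L,\qquad\lambda_L:=L^2\big(g-\tfrac12b_L^2\big),\qquad b_L'(\pm1)=0 .
\end{equation}
Since $\mathcal J_\kappa(b)<\mathcal J_\kappa(0)$, it is nonzero, hence positive on $[-1,1]$. Expanding the square in \eqref{F} gives
\begin{equation}\label{split}
F(U)=j(\kappa)+Q_0(U)+L^{-4}\av{U_{xx}^2}+\tfrac14L^2\|\rho_U-b_L^2\|^2+N(U),
\end{equation}
where
\[
Q_0(U):=\av{U_x^2+U_{yy}^2+2L^{-2}U_{xy}^2-\lambda_LU_y^2}=\|\bar u'\|^2+\sum_kq_k(\varphi_k),
\]
\[
q_k(\varphi):=\int_I\alpha_k|\varphi'|^2+(k^2-\lambda_L)|\varphi|^2 .
\]
We define $\nn U_0^2$ and $|\varphi|_k^2$ by replacing $-\lambda_L$ with $1+\lambda_L^-$ in $Q_0$ and $q_k$, and set $\nn U^2=\nn U_0^2+L^{-4}\av{U_{xx}^2}$. A \emph{cell} is an interval $C$ of length $\tau:=2\pi/\kappa$, and $\nn U_C^2$ is the integral over $I\times C^+$ of the integrand of $\nn U^2$. A quadratic form and its bilinear form are denoted by the same letter.

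Let $X_\kappa$ be the space of $H^2$ functions with $U(x,-y)=U(x,y+\tau/2)=-U(x,y)$. These are the sine series in odd multiples of $\kappa$. Below, ``$\kappa\to k_*$'' refers to arbitrary sequences with $L\to\infty$.

\begin{prop}[Periodic solution]\label{prop:per}
Let $\kappa\to k_*$. There are $U_*\in X_\kappa$ and $\beta_*=1+o(1)$, depending only on $L$ and $\kappa$, with the following properties. Let $\Sigma_*=-\lambda_*e_2\otimes e_2+\cof\Phi_*$ be the maximizing stress of $U_*$, with $\fint\Phi_*dy=0$, and put
\[
W=\sqrt2\,\kappa^{-1}\beta_*b_L\sin\kappa y,\qquad R=U_*-W,\qquad D=\Sigma_*+\lambda_Le_2\otimes e_2,
\]
\[
Q_*(V)=B(V)+\av{\Sigma_*\nabla V\cdot\nabla V}.
\]
\begin{enumerate}[label=$(\roman*)$]
\item $\Sigma_*$ has period $\tau/2$, and $Q_*(U_*,V)=0$ for every $V$ whose period is a multiple of $\tau$.
\item $\nn R+L^{-2}\av{U_{*xx}^2}^{1/2}+\|\cof\Phi_*\|_L\lesssim L^{-1}$, and $\kappa$ is not in the spectrum of $\int_IRb\,dx$.
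\item For every cell $C$ and all $V,\tilde V\in H^2(I\times C^+)$,
\[
\int_{I\times C}\sum_{m,n}|D_{mn}||\partial_mV||\partial_n\tilde V|+|\Phi_{*y}||V_x||\tilde V_x|\le o(1)\nn V_C\nn{\tilde V}_C .
\]
\end{enumerate}
\end{prop}

The proof rests on two lemmas about the one-dimensional problem.

\begin{lemma}[The amplitude profile]\label{lem:profile}
Uniformly for $\kappa\in[k_*/2,2k_*]$,
\begin{equation}\label{bounds}
\|\lambda_L^+\|+\|\lambda_L^-b_L^2\|_\infty+\|b_L'\|_\infty+L^{-1}\|b_L''\|^2\lesssim1,\qquad b_L\to b\ \text{ in }W^{1,4}(I),
\end{equation}
\begin{equation}\label{jlim}
j(\kappa)=L^2\|g_-\|^2+\kappa^{-2}\|b'\|^2+\kappa^2\|b\|^2+o(1).
\end{equation}
If $\kappa\to k_*$, then $\lambda_L\to\lambda$ in $L^2$ on compact subsets of $\omega$, and
\[
p_L:=b_Lb_L''-b_L'^2\to p:=(bb''-b'^2)1_\omega\quad\text{in }L^2(I).
\]
\end{lemma}
\begin{proof}
Write $\alpha=\alpha_\kappa$, and $\lambda^\kappa=\kappa^2-\alpha b''/b$ on $\omega$.

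\smallskip\noindent\emph{Step 1: we bound $\lambda_L^+$.} The set $O=\{\lambda_L>0\}=\{b>b_L\}$ stays away from $\Gamma$. We integrate by parts as in \cite{BO}. There are no boundary terms, because $b=b_L$ or $b'=b_L'=0$ at the end points of $O$. This gives
\[
\int_O(\lambda^\kappa-\lambda_L)\lambda_L=\frac{\alpha L^2}2\int_O\Big(\frac{b_L''}{b_L}-\frac{b''}b\Big)(b^2-b_L^2)=\frac{\alpha L^2}2\int_O(b^2+b_L^2)\Big(\frac{b'}b-\frac{b_L'}{b_L}\Big)^2\ge0 .
\]
Hence $\|\lambda_L^+\|\le\|\lambda^\kappa\|_{L^2(\omega)}\lesssim1$.

\smallskip\noindent\emph{Step 2: we bound $v=b_L-b$ from above.} In $\omega$,
\begin{equation}\label{veq}
\alpha v''=\kappa^2v+\lambda^\kappa b+\tfrac12L^2b_L(b+b_L)v .
\end{equation}
Together with \eqref{EL1}, this shows that $\alpha v''\ge L^2(b^2v+v^3/2)-C1_\omega$ on $\{v>0\}\setminus\Gamma$.

Choose $d\asymp\operatorname{dist}(\cdot,\Gamma)$, smooth off $\Gamma$, equal to the distance near $\Gamma$, and with $d'(\pm1)=0$. Let $r=L^{-1/2}$ and $\Lambda\ge1$, and set
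\[
\bar v=\Lambda r(1+d/r)^{-3}\ \text{ in }\omega,\qquad\bar v=\Lambda r(1+d/r)^{-1}\ \text{ outside }\omega .
\]
Off $\Gamma$ we have $|\bar v''|\lesssim\bar v(r+d)^{-2}$. Outside $\omega$ we have $L^2\bar v^3=\Lambda^2\bar v(r+d)^{-2}$. In $\omega$,
\[
L^2\Big(b^2\bar v+\frac{\bar v^3}2\Big)\gtrsim\frac{\bar v}{(r+d)^2}\Big((1+d/r)^4+\Lambda^2(1+d/r)^{-4}\Big)\gtrsim\frac{\Lambda\bar v}{(r+d)^2}+\Lambda .
\]
For a large fixed $\Lambda$, therefore, $(v-\bar v)''>0$ on $\{v>\bar v\}\setminus\Gamma$. At a point of $\Gamma$ the derivative of $v-\bar v$ jumps by $4\Lambda-|b'|>0$, and at $\pm1$ it vanishes. So $v-\bar v$ has no positive maximum, that is, $b_L\le b+\bar v$.

\smallskip\noindent\emph{Step 3: we show \eqref{bounds} and \eqref{jlim}.} By Step 2,
\[
b_L\lesssim r+d,\quad\lambda_L^-\lesssim(r+d)^{-2}\ \text{ in }\omega;\qquad b_L\lesssim\frac{r^2}{r+d},\quad\lambda_L^-\lesssim L^2(r+d)^2\ \text{ outside }\omega .
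\]
Thus $\lambda_L^-b_L^2\lesssim1$ and $\lambda_L^-b_L\lesssim L$. Since $b_L''\ge-C\lambda_L^+$ and $\int b_L''=0$, we have $\int|b_L''|\lesssim1$, and by \eqref{EL1} also $\int\lambda_L^-b_L\lesssim1$. This proves the bounds in \eqref{bounds}. Steps 1 and 2 give $b_L\to b$ in $L^2$, and $b_L'$ is bounded in $BV$, so the convergence holds in $W^{1,4}$. The upper bound in \eqref{jlim} follows by testing with $b$. The lower bound follows from this convergence and $(b_L^2/2-g)^2\ge g_-^2$.

\smallskip\noindent\emph{Step 4: we show the convergence of $\lambda_L$ and $p_L$.} On compact subsets of $\omega$ the function $f=L^2v=-2\lambda_L/(b+b_L)$ is bounded in $L^2$. By \eqref{veq},
\[
-\alpha L^{-2}f''+\tfrac12b_L(b+b_L)f=-\lambda^\kappa b-\kappa^2v,
\]
with $f'(1)=0$ if $1\in\omega$. Hence $f\rightharpoonup-\lambda/b$ locally. Testing with $\varsigma^2f$, where $\varsigma$ is a cutoff with compact support in $\omega$, gives $\limsup\int\varsigma^2b^2f^2\le\int\varsigma^2\lambda^2$. So the convergence is strong, and $\lambda_L\to\lambda$ locally in $L^2$.

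On $\{d<d_0\}$ the $L^2$ norm of $\lambda_Lb_L^2$ is $O(d_0^{1/2})+o(1)$. Outside $\omega$ this function is bounded and tends to zero in $L^1$, because $\int\lambda_L^-b_L\lesssim1$ and $b_L\to0$ there. Thus $\lambda_Lb_L^2\to\lambda b^2$ in $L^2(I)$, and $p_L\to p$ by \eqref{EL1}.
\end{proof}

For $\varphi\in H^1(I;\mathbb C)$ let $\beta(\varphi)=\int\varphi b/\int b_Lb$. For real $\varphi,\psi$ let $\mu(\varphi,\psi)=\int\varphi\psi-\kappa^{-4}\varphi'\psi'$, and set $\mu_L=\mu(b_L,b_L)$.

\begin{lemma}[Coercivity]\label{lem:coer}
There are $\delta\in(0,k_*/10)$ and $c>0$ such that for $L$ large, $\kappa$ close to $k_*$, and all $\varphi\in H^1(I;\mathbb C)$, with $\beta=\beta(\varphi)$,
\begin{align*}
q_k(\varphi)&\ge\mu_L(k^2-\kappa^2)|\beta|^2+c\big((k-\kappa)^2|\beta|^2+|\varphi-\beta b_L|_k^2\big)&&\text{if }|k-k_*|\le\delta,\\
q_k(\varphi)&\ge c|\varphi|_k^2&&\text{if }|k-k_*|>\delta,\ k>0 .
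\end{align*}
\end{lemma}
\begin{proof}
We may take $\varphi$ real. We use the following compactness property. Let $\kappa\to k_*$, let $k$ be bounded, and let $|\varphi_L|_k\le1$. Then a subsequence converges weakly in $H^1$ and uniformly to some $\varphi$. Since $\lambda_L^-\ge L^2g_-$, we have $\varphi\in\mathcal H$. By Lemma~\ref{lem:profile}, $\limsup\int\lambda_L\varphi_L^2\le\int_\omega\lambda\varphi^2$.

\smallskip\noindent\emph{Step 1: frequencies near $k_*$.} Let $t=k^2-\kappa^2$ and $\psi=\varphi-\beta b_L$. As $b_L$ lies in the kernel of $q_\kappa$,
\begin{align*}
q_k(\varphi)&=q_\kappa(\psi)+t\mu(\varphi,\varphi)+\frac{t^2\|\varphi'\|^2}{\kappa^4k^2}\\
&=\mu_Lt\beta^2+\Xi_L(t\beta,\psi)+O(|t|)\big(t^2\beta^2+|\psi|_\kappa^2\big),
\end{align*}
where $\Xi_L(s,\psi)=q_\kappa(\psi)+2s\mu(b_L,\psi)+s^2\kappa^{-6}\|b_L'\|^2$. It suffices to show that $\Xi_L(s,\psi)\ge c(s^2+|\psi|^2_\kappa)$ when $\int\psi b=0$, and then to take $\delta$ small.

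Let $\Xi$ be the analogous form built from $q^\infty_{k_*}$, $b$ and $k_*$. The same expansion holds for $q^\infty_k$, with $0$ in place of $\mu_L$. Applying (S) to $b+t\psi$ and letting $t\to0$ gives $\Xi(1,\psi)>0$ for $\psi\in\mathcal H$. Also $\Xi(0,\psi)>0$ if $\psi\ne0$ and $\int\psi b=0$.

Suppose now that $s_L^2+|\psi_L|_\kappa^2=1$, $\int\psi_Lb=0$ and $\limsup\Xi_L(s_L,\psi_L)\le0$. A limit point $(s,\psi)$ has $\Xi(s,\psi)\le0$, so it is zero. But then
\[
\Xi_L(s_L,\psi_L)=|\psi_L|_\kappa^2-\int(1+\lambda_L^+)\psi_L^2+o(1)\to1,
\]
a contradiction.

\smallskip\noindent\emph{Step 2: the other frequencies.} Suppose that $|k-k_*|>\delta$, $|\varphi_L|_k=1$ and $\limsup q_k(\varphi_L)\le0$. Then
\[
1-o(1)\le\int(1+\lambda_L^+)\varphi_L^2\lesssim\|\varphi_L\|^{3/2}\|\varphi_L\|_{H^1}^{1/2}.
\]
The right-hand side is $O(1/k)$ for $k\ge1$. So $k$ is bounded and a limit point $\varphi\in\mathcal H$ is nonzero. If $k\to0$ then $\varphi'=0$, which is impossible. If $k\to k_0>0$ then $q^\infty_{k_0}(\varphi)\le0$, contrary to (S).
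\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:per}]
Let $U_*$ minimize $F$ in $X_\kappa$. The first variation of $F$ at $U_*$ is $2Q_*(U_*,\cdot)$, and it vanishes on $X_\kappa$. By uniqueness $\Sigma_*$ inherits the symmetries of $U_*$, so $Q_*$ is invariant under $V\mapsto-V(x,-y)$ and $V\mapsto-V(x,y+\tau/2)$. Averaging $V$ over the finite group generated by these maps proves $(i)$.

For $W_1=\sqrt2\kappa^{-1}b_L\sin\kappa y$ we have $Q_0(W_1)=0$, $\rho_{W_1}=b_L^2$, and
\[
\det\nabla^2W_1=-(b_Lb_L')'+p_L\cos2\kappa y .
\]
By \eqref{split}, \eqref{Nup} and Lemma~\ref{lem:profile},
\begin{equation}\label{upper}
F(U_*)\le F(W_1)\le j(\kappa)+(\nu+o(1))L^{-2},\qquad\nu:=\frac{\|p\|^2}{32k_*^4}.
\end{equation}
Let $\beta_*=\beta(\varphi_\kappa)$, where $\varphi_\kappa$ is the coefficient of $U_*$ in \eqref{fourier}. Changing the sign of $U_*$ if necessary, $\beta_*\ge0$. All other frequencies of $U_*$ are at least $3\kappa$, so Lemma~\ref{lem:coer} gives $Q_0(U_*)\ge c\nn R_0^2$. Thus all terms after $j(\kappa)$ in \eqref{split} are nonnegative and $O(L^{-2})$. Since $N(U_*)=\|\cof\Phi_*\|_L^2$, this and \eqref{bounds} give $(ii)$. Also $\rho_{U_*}-b_L^2\to0$, which forces $\beta_*\to1$.

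Next let $\psi\in C_c^\infty(I)$ and $\Phi=L^{-2}\psi(x)\cos2\kappa y$. As $\nabla U_*-\nabla W_1\to0$ in $L^2$,
\[
L^2N(U_*)=\nu(\psi)+L^2\|\cof(\Phi_*-\Phi)\|_L^2+o(1),\qquad\nu(\psi):=-\int\psi p-8k_*^4\|\psi\|^2 .
\]
We insert this in \eqref{split}, and use \eqref{upper} and $\lambda_*-\lambda_L=-L^2(\rho_{U_*}-b_L^2)/2$. It follows that
\[
\limsup\big(\|\lambda_*-\lambda_L\|^2+\av{\Phi_{*xx}^2}\big)\le\nu-\nu(\psi).
\]
Since $\sup_\psi\nu(\psi)=\nu$, we obtain $D_{22}\to0$ in $L^2(I\times C)$. By $(ii)$, in the same norm $D_{12}=O(L^{-1})$ and $|D_{11}|+|\Phi_{*y}|=O(L^{-2})$. Now $(iii)$ follows from H\"older's inequality and Lemma~\ref{lem:L4}.
\end{proof}

\section{Lower bound}\label{sec:low}

Let $k_L$ minimize $j$ on $[k_*/2,2k_*]$. By \eqref{jlim}, $k_L\to k_*$.

We first assign a mean wavenumber to every $P$-periodic $U\in H^2$. With $\delta$ from Lemma~\ref{lem:coer}, let
\[
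Z(y)=\sum_{k\in\K,\ |k-k_*|\le\delta}k^{-1}\Big(\int_I\varphi_kb\,dx\Big)e^{iky}.
\]
Fix $\Delta\in[20/k_*,40/k_*]$ with $P/\Delta$ an integer, and let $y_n=n\Delta$. Choose real $\vartheta_n$ with
\[
Z(y_n)=|Z(y_n)|e^{i\vartheta_n},\qquad|\vartheta_{n+1}-\vartheta_n-k_*\Delta|\le\pi,
\]
such that $e^{i\vartheta_n}$ and $\vartheta_{n+1}-\vartheta_n$ have period $P/\Delta$ in $n$. The \emph{mean wavenumber} of $U$ is
\[
\bar k:=(\vartheta_{P/\Delta}-\vartheta_0)/P\in\K .
\]
This definition does not involve $\kappa$.

\begin{prop}[Lower bound]\label{prop:low}
For every $M>0$ there are $c,C,L_0>0$ with the following property. Let $L\ge L_0$, $\ell\ge1$, and $\kappa\in\K$ with $|\kappa-k_L|\le M/L$. For every $P$-periodic $U\in H^2$ there is $\mathcal D\ge0$ such that
\[
F(U)\ge F(U_*)+c\mathcal D-CL^{-1}|\bar k-\kappa|,\qquad|\bar k-\kappa|\le C\big(\mathcal D^{1/2}+L^{4/5}\mathcal D\big).
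\]
If $\mathcal D=0$, then $U$ is a translate of $U_*$ plus a constant.
\end{prop}

We fix $\kappa$ as in the statement and allow constants to depend on $M$. Testing $\mathcal J_k$ with $b_L$ gives
\[
j(k)\le j(\kappa)+\mu_L(k^2-\kappa^2)+C(k-\kappa)^2.
\]
If $\kappa$ is replaced by $k_L$, the linear term must vanish; hence $j(\kappa)\le j(k_L)+CL^{-2}$. Taking $k=\kappa\pm1/L$ then shows that $|\mu_L|\lesssim L^{-1}$.

Define the \emph{envelope} of $U$ and the corresponding modulated wave by
\[
A=\frac{\kappa\,e^{-i\kappa y}Z}{\beta_*\int b_Lb},\qquad W[A]=\sqrt2\,\kappa^{-1}\beta_*b_L(x)\Im\big(A(y)e^{i\kappa y}\big).
\]
For $|k-k_*|\le\delta$ we have $\beta(\varphi_k)=(k/\kappa)\beta_*A_{k-\kappa}$, where $A_{k-\kappa}$ is a Fourier coefficient of $A$. Summing Lemma~\ref{lem:coer} over $k$ and using $|\mu_L|\lesssim L^{-1}$, we get
\begin{equation}\label{coer}
Q_0(U)\ge c\big(\|A'\|^2+\nn{U-W[A]}_0^2\big)-CL^{-1}\Big|\fint\Im(\bar AA')\Big| .
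\end{equation}

Fix an even Schwartz function $K\ge0$ with $\int K=1$ and Fourier transform supported in $[-k_*/10,k_*/10]$. If $v$ has spectrum in a fixed bounded set, then $\|v'\|\lesssim\|v\|$. By the Sobolev inequality it follows that
\begin{equation}\label{bern}
\Big\|\sup_{|t|\le4\tau}|v(\cdot+t)|\Big\|\lesssim\|v\| .
\end{equation}

\begin{lemma}[Phase and amplitude]\label{lem:phase}
Let $\G:=\|A'\|$ and $P':=P\bar k/\kappa$, a multiple of $\tau$. There are a diffeomorphism $y=Y(z)$ with $Y(z+P')=Y(z)+P$, and a $P'$-periodic function $a\ge0$, with the following properties. The functions $a$ and $J:=Y'$ have spectrum in $[-k_*/10,k_*/10]$, and $\frac12\le J\le\frac32$. With
\[
\theta(z)=\kappa(z-Y(z)),\qquad\gamma(z)=\sup_{[z-4\tau,z+4\tau]}\big(|a'|+|a''|+a|J-1|+a|J'|\big),
\]
we have $\|\gamma\|+\|A\circ Y-ae^{i\theta}\|\lesssim\G$.
\end{lemma}
\begin{proof}
Let $z_n=\vartheta_n/\kappa$ and $a_n=|A(y_n)|$. Let $Y_0$ and $a^0$ be the piecewise affine functions with values $y_n$ and $a_n$ at $z_n$, and let $\theta^0=\kappa(z-Y_0)$. Then $\frac12\le Y_0'\le\frac32$ and $A(y_n)=a_ne^{i\theta^0(z_n)}$. The increments $t_n=\theta^0(z_{n+1})-\theta^0(z_n)$ satisfy $|t_n|\le3\pi/2$. Therefore
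\[
|A(y_{n+1})-A(y_n)|^2=(a_{n+1}-a_n)^2+4a_na_{n+1}\sin^2\tfrac{t_n}2\gtrsim(a_{n+1}-a_n)^2+(a_n+a_{n+1})^2t_n^2 .
\]
So on $(z_n,z_{n+1})$ each of $|(a^0)'|$, $a^0|Y_0'-1|$ and $|A\circ Y_0-a^0e^{i\theta^0}|$ is bounded by $C\int_{y_n}^{y_{n+1}}|A'|$. All three have norm $O(\G)$.

Put $a=K*a^0$ and $Y=K*Y_0$. Then $\|a'\|\lesssim\G$ and $\|a-a^0(\cdot-t)\|\lesssim(1+|t|)\G$. Since $|Y_0'-1|\le1$, also
\[
\|a\,(Y_0'(\cdot-t)-1)\|\lesssim(1+|t|)\G .
\]
We integrate against $K$, noting that $Y-Y_0=\int K(t)\big(Y_0(\cdot-t)-Y_0+t\big)dt$. This gives $\|a(J-1)\|+\|a(Y-Y_0)\|\lesssim\G$. Moreover $|Y-Y_0|\lesssim1$, so $\|A\circ Y-A\circ Y_0\|\lesssim\G$. This proves the estimate for $A\circ Y-ae^{i\theta}$. The one for $\gamma$ follows from \eqref{bern} and $aJ'=(a(J-1))'-a'(J-1)$.
\end{proof}

We write $z(y)$ for the inverse of $Y$. This change of variables alters the norms $\|\cdot\|$, $\nn\cdot_0$ and $\nn\cdot$ only by bounded factors.

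\begin{lemma}[Averaging]\label{lem:av}
Let $G$ be bounded and $\tau$-periodic with zero mean, let $m\in C^1$ be $P'$-periodic, and let $v$ be $P$-periodic with spectrum in $[-\kappa/2,\kappa/2]$. Then
\[
\Big|\fint(mG)(z(y))\,v(y)\,dy\Big|\lesssim\|G\|_\infty\fint|v^\flat(y)|\sup_{[z(y)-2\tau,z(y)]}\big(|m'|+|m||J-1|\big)\,dy,
\]
where $\|v^\flat\|\lesssim\|v\|$ and $\|v^\flat\|_\infty\lesssim\|v\|_\infty$.
\end{lemma}
\begin{proof}
The Fourier multiplier of averaging over a length $\tau$ does not vanish on $(-\kappa,\kappa)$. So $v(y)=\tau^{-1}\int_y^{y+\tau}v^\flat$, where $v^\flat$ is the convolution of $v$ with a Schwartz function. The mean in question equals
\[
\fint v^\flat(y)\,\frac1\tau\int_{z(y-\tau)}^{z(y)}mGJ\,dz\,dy .
\]
In the inner integral replace $m$ by $m(z(y))$, then $J$ by $1$ and the lower limit by $z(y)-\tau$. The result is zero, and the errors are bounded as stated.
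\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:low}]
Define $V(x,z)$ by
\[
U(x,Y(z))=a(z)U_*(x,z)+V(x,z),
\]
and set
\[
\eta=\|a-1\|,\qquad\zeta=\Big|\fint(J-1)\,dz\Big|,\qquad\mathcal D=\G^2+\nn V^2+L^{-4/5}\eta^2 .
\]
If $\mathcal D=0$, then $a=J=1$ and $V$ is constant, as claimed. Since $\fint J=\kappa/\bar k$, we have $\zeta\asymp|\bar k-\kappa|$. Using $|J-1|\le1$ and $a^2-1=2a(a-1)-(a-1)^2$, we find
\begin{equation}\label{elem}
\|J-1\|\lesssim\G+\eta,\qquad\zeta\lesssim\G+\eta^2,\qquad\Big|\fint a^2(J-1)\Big|\lesssim\zeta+\eta\G+\eta^2 .
\end{equation}
The middle bound comes from $|J-1|\le2a|J-1|+4(a-1)^2$. It gives the second inequality of the proposition. It remains to prove the first.

\medskip\noindent\emph{Step 1: we transport the stress.} Let
\[
\Phi^0(x,y)=\Phi_*(x,z(y)),\qquad\Sigma^0=-\lambda_*e_2\otimes e_2+\cof\Phi^0,\qquad\varpi=P'/P=1+O(\zeta).
\]
Note that $\frac23\le\varpi\le2$. Changing variables, $B(U)+\av{\Sigma^0\nabla U\cdot\nabla U}=\varpi\,Q_*^J(aU_*+V)$, where for $T=T(x,z)$
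\begin{multline}\label{QJ}
Q_*^J(T)=\Big\langle J\big(T_x^2+L^{-4}T_{xx}^2\big)+J^{-3}\big(T_{zz}-J^{-1}J'T_z\big)^2\\
+J^{-1}\big(2L^{-2}T_{xz}^2+\Sigma_*\nabla T\cdot\nabla T\big)-J^{-2}J'\Phi_{*z}T_x^2\Big\rangle .
\end{multline}
We will repeatedly use that
\begin{equation}\label{sep}
\fint mG=\fint m\fint G\quad\text{if $G$ is $\tau$-periodic and $m$ has spectrum in }(-\kappa,\kappa).
\end{equation}
For instance, it shows that $\Phi^0$ has zero mean in $y$. Next,
\[
\|\cof\Phi^0\|_L^2=\varpi\av{L^2J^{-3}(\Phi_{*zz}-J^{-1}J'\Phi_{*z})^2+2J^{-1}\Phi_{*xz}^2+L^{-2}J\Phi_{*xx}^2}.
\]
Expand in $J-1$ and $J'$. Apply \eqref{sep} to the linear terms, and bound the remainder cell by cell using \eqref{bern} and Proposition~\ref{prop:per}$(ii)$. The result differs from $\|\cof\Phi_*\|_L^2$ by $O(L^{-2})(\zeta+\|J-1\|^2)$. Since $Q_*(U_*)=0$, we have $F(U_*)=-2\av{g\Sigma_{*22}}-\|\Sigma_*\|_L^2$. Hence
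\begin{equation}\label{step1}
\mathcal L(U,\Sigma^0)-F(U_*)\ge\varpi\,Q_*^J(aU_*+V)-CL^{-2}(\zeta+\G^2+\eta^2).
\end{equation}

\medskip\noindent\emph{Step 2: we remove the oscillating coefficients.} Let $Q_0^J$ be \eqref{QJ} with $L^{-4}$, $\Phi_*$, $\Sigma_*$ replaced by $0$, $0$, $-\lambda_Le_2\otimes e_2$. We claim that
\begin{multline}\label{step2}
Q_*^J(aU_*+V)\ge Q_0^J(aW+V)+\tfrac12L^{-4}\av{V_{xx}^2}\\
-o(1)\big(\G^2+\nn V^2\big)-CL^{-1}\Big|\fint a^2(J-1)\Big| .
\end{multline}
By Proposition~\ref{prop:per}$(iii)$, $Q_*^J(V)\ge Q_0^J(V)+\frac12L^{-4}\av{V_{xx}^2}-o(1)\nn V^2$. It remains to treat the terms linear in $V$ and those without $V$.

The bilinear form $Q_*^J(T,\tilde T)$ is a finite sum of terms $\av{n(J,J')\,\mathfrak c\,\partial T\,\tilde\partial\tilde T}$. Here $n$ is smooth, $\partial$ and $\tilde\partial$ are partial derivatives, and $\mathfrak c$ is one of $1$, $L^{-2}$, $L^{-4}$, $\Sigma_{*mn}$, $\Phi_{*z}$. Let $\mathfrak c_0$ be the corresponding coefficient of $Q_0^J$. Write
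\[
\mathfrak c\,\partial U_*-\mathfrak c_0\partial W=(\mathfrak c-\mathfrak c_0)\partial U_*+\mathfrak c_0\partial R .
\]
Proposition~\ref{prop:per}$(ii)$ and $(iii)$, together with Lemma~\ref{lem:L4} for the contribution of $\lambda_L^+$, give for each of these terms
\begin{equation}\label{small}
\int_{I\times C}|\mathfrak c\,\partial U_*-\mathfrak c_0\partial W|\,|\tilde\partial\tilde T|\le o(1)\nn{\tilde T}_C .
\end{equation}
This remains true if some $z$-derivatives are omitted from $\partial$, because the zero-mean primitives of $U_*$ and $R$ obey the same bounds.

\emph{Terms linear in $V$.} Let $V^\sharp$ be the part of $V$ with frequencies of modulus at least $\kappa/2$. The coefficients of $Q_*$ have spectrum in $2\kappa\mathbb Z$, and the spectrum of $aU_*$ lies within $k_*/10$ of the odd multiples of $\kappa$. So $Q_*(aU_*,V-V^\sharp)=0$. By Proposition~\ref{prop:per}$(i)$,
\[
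Q_*^J(aU_*,V)=(Q_*^J-Q_*)(aU_*,V)+\big[Q_*(aU_*,V^\sharp)-Q_*(U_*,aV^\sharp)\big].
\]
The same identity holds for $Q_0$ and $W$, since $Q_0(W,\cdot)=0$. By the product rule, every term on the right carries a factor $a(J-1)$, $aJ'$, $a'$ or $a''$, which is bounded by $\gamma$. Where $z$-derivatives are missing from $V^\sharp$, we write $V^\sharp$ as a derivative of $\partial_z^{-1}V^\sharp$ or $\partial_z^{-2}V^\sharp$, whose norms are $O(\nn V)$. Subtract the two identities, apply \eqref{small} on each cell, and sum. This gives
\[
|Q_*^J(aU_*,V)-Q_0^J(aW,V)|\le o(1)\,\G\,\nn V .
\]

\emph{Terms without $V$.} Expanding in $J-1$, $J'$, $a'$, $a''$, we obtain
\[
Q_*^J(aU_*)=\Big\langle a^2G_0+a^2(J-1)G_1+aa'G_2+aa''G_3+a^2J'G_4+\sum_{n\ge5}m_nG_n\Big\rangle .
\]
The sum is finite, $|m_n(z)|\lesssim\gamma^2$, and the $G_n(x,z)$ are $\tau$-periodic and independent of $a$ and $J$. The expansion of $Q_0^J(aW)$ has the same multipliers. By \eqref{small}, its coefficients $G_n^0$ satisfy $\av{|G_n-G_n^0|}=o(1)$.

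By \eqref{sep}, for $n\le4$ only the means $\av{G_n}$ and $\av{G_n^0}$ matter. We have $\av{G_0}=Q_*(U_*)=0$ and $\av{G_0^0}=Q_0(W)=0$. The means
\[
\fint aa'=0,\qquad\fint aa''=-\|a'\|^2,\qquad\fint a^2J'=-2\fint aa'(J-1)
\]
are $O(\G^2)$. Finally, differentiate \eqref{QJ} in $J$ and add $Q_*(U_*)=0$, and do the same for $Q_0$. This gives
\[
\av{G_1}=2\av{U_{*x}^2+L^{-4}U_{*xx}^2-U_{*zz}^2},\qquad\av{G_1^0}=2\av{W_x^2-W_{zz}^2}.
\]
These differ by $O(L^{-1})$, by Proposition~\ref{prop:per}$(ii)$. So \eqref{step2} holds.

\medskip\noindent\emph{Step 3: we apply the coercivity.} Define $\hat U$ by $\hat U(x,Y(z))=aW+V$, and let $\hat A$ be its envelope. Then $\varpi\,Q_0^J(aW+V)=Q_0(\hat U)$.

Let $r(z)=\int_IRb\,dx$, so that $\|r\|_\infty=o(1)$. Up to a bounded factor, $A-\hat A$ is the Fourier projection of
\[
(ar)(z(y))e^{-i\kappa y}=\big(ae^{i\theta}\cdot re^{-i\kappa z}\big)(z(y))
\]
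onto a subset of $[-\kappa/2,\kappa/2]$. By Proposition~\ref{prop:per}$(ii)$, $re^{-i\kappa z}$ has zero mean. Lemma~\ref{lem:av} with $m=ae^{i\theta}$ and duality give $\|A-\hat A\|\le o(1)\G$. The spectrum is bounded, so the same holds for derivatives. In particular $\|\hat A'\|\ge\G/2$.

By Lemma~\ref{lem:phase}, the function $E=\hat A-(ae^{i\theta})\circ z$ satisfies $\|E\|\lesssim\G$. Also $\|E'\|+\|E''\|\lesssim\G$, since this holds for each of its two terms. Now
\[
V(x,z(y))=\hat U-W[\hat A]+\sqrt2\,\kappa^{-1}\beta_*b_L\Im(Ee^{i\kappa y}),
\]
so \eqref{bounds} gives $\nn V_0\lesssim\nn{\hat U-W[\hat A]}_0+\G$. Integrating by parts in the mixed term which contains $E'$, we find
\[
\fint\Im\big(\bar{\hat A}\hat A'\big)dy=\fint a^2\frac{d\theta}{dy}\,dy+O(\G^2)=-\kappa\varpi\fint a^2(J-1)\,dz+O(\G^2).
\]
Apply \eqref{coer} to $\hat U$ and combine it with \eqref{step1}, \eqref{step2} and \eqref{elem}. We obtain
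\begin{equation}\label{step3}
\mathcal L(U,\Sigma^0)-F(U_*)\ge c\big(\G^2+\nn V^2\big)-CL^{-1}(\zeta+\eta^2).
\end{equation}

\medskip\noindent\emph{Step 4: we control the amplitude.} From now on $a$ and $\gamma$ are regarded as functions of $y$, and means are taken in $y$. Let
\[
f_0=\min(a,2)-1,\qquad f=K_L*f_0,\qquad K_L(y)=L^{-1/4}K(L^{-1/4}y).
\]
For $0\le n\le4$ we have $|f^{(n)}|\lesssim1$ and $\|f^{(n)}\|\lesssim\eta$, hence $\|af^{(n)}\|\lesssim\eta$. The same bounds hold for the functions $(f^{(n)})^\flat$ of Lemma~\ref{lem:av}. Moreover $\|f'\|\lesssim\G$ and $\|f''\|+\|f^{(4)}\|\lesssim L^{-1/4}\G$.

As $b^2$ is not affine, we can fix $\chi\in C_c^\infty(I)$ with $\int\chi''b^2=1$. The stress $\Sigma^1=\cof(\chi(x)f(y))$ satisfies
\begin{equation}\label{cost}
\|\Sigma^1\|_L^2\lesssim L^{3/2}\G^2+L^{-2}\eta^2 .
\end{equation}
For $\varepsilon>0$ we have $\mathcal L(U,\Sigma^0+\varepsilon\Sigma^1)=\mathcal L(U,\Sigma^0)+\varepsilon\mathcal I-\varepsilon^2\|\Sigma^1\|_L^2$. Since $2g-2L^{-2}\lambda_*=\rho_{U_*}$, the linear term is
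\begin{equation}\label{I}
\mathcal I=\av{\Sigma^1\nabla U\cdot\nabla U}-c_*\fint f-2(\cof\Phi^0,\Sigma^1)_L,\qquad c_*:=\int\chi''\rho_{U_*}=1+o(1).
\end{equation}

Consider the first term of \eqref{I}. By Proposition~\ref{prop:per}$(ii)$ and \eqref{bounds}, $\sup_z\int_I(U_*^2+|\nabla U_*|^2)dx\lesssim1$. Therefore $\nabla U-a(\nabla U_*)\circ z$ has $L^2$ norm $O(\G+\nn V)$, and
\[
\av{\Sigma^1\nabla U\cdot\nabla U}=\sum_{n=0}^2\fint f^{(n)}a^2\,H_n(z(y))\,dy+O\big((\eta+\G+\nn V)(\G+\nn V)\big).
\]
Here
\[
H_0=\int\chi''U_{*z}^2dx,\qquad H_1=-2\int\chi'U_{*x}U_{*z}dx,\qquad H_2=\int\chi U_{*x}^2dx
\]
are bounded and $\tau$-periodic. By Lemma~\ref{lem:av} with $m=a^2$, replacing $H_n$ by its mean costs at most
\[
C\fint|(f^{(n)})^\flat|(a+\gamma)\gamma\lesssim(\eta+\G)\G .
\]
The mean of $H_0$ is $c_*$. For $n=1,2$ an integration by parts gives $|\fint f^{(n)}a^2|\lesssim\eta\G$.

For the last term of \eqref{I},
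\[
(\cof\Phi^0,\Sigma^1)_L=\av{\Phi^0\big(L^2\chi f^{(4)}+2\chi''f''+L^{-2}\chi^{(4)}f\big)}.
\]
The functions $\int\Phi_*\chi^{(n)}dx$ have zero mean and are $O(L^{-2})$ uniformly. By Lemma~\ref{lem:av} with $m=1$, \eqref{bern} and \eqref{elem}, this term is $O\big((\G+\eta)(\G+L^{-4}\eta)\big)$.

What remains of $\mathcal I$ is $c_*\fint f(a^2-1)$. As $a\ge0$, we have $f_0(a^2-1)\ge(a-1)^2$. Moreover, for all $y$ and $y'$,
\[
|a(y)^2-1|\,|f_0(y')-f_0(y)|\lesssim|a(y)-1|\,|a(y')-a(y)| .
\]
This is clear if $a(y)\le4$. If $a(y)>4$, the left side vanishes unless $a(y')<2$, and then $|a(y')-a(y)|\ge a(y)/2$. Integrating against $K_L(y-y')$ gives $\fint f(a^2-1)\ge c\eta^2-CL^{1/4}\eta\G$. By Young's inequality,
\begin{equation}\label{gain}
\mathcal I\ge c\eta^2-CL^{1/2}\G^2-C\nn V^2 .
\end{equation}

\medskip\noindent\emph{Conclusion.} Take $\varepsilon=L^{-4/5}$. Then $\varepsilon L^{1/2}\to0$, $\varepsilon^2L^{3/2}\to0$ and $L^{-1}=o(\varepsilon)$. By Lemma~\ref{lem:dual}, \eqref{step3}, \eqref{cost} and \eqref{gain},
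\[
F(U)\ge\mathcal L(U,\Sigma^0+\varepsilon\Sigma^1)\ge F(U_*)+c\mathcal D-CL^{-1}\zeta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $U$ minimize $F$. For every $\kappa\in\K$ the function $U_*$ is $P$-periodic, so $F(U)\le F(U_*)$. We apply Proposition~\ref{prop:low} twice.

First take for $\kappa$ a point of $\K$ nearest to $k_L$, so that $|\kappa-k_L|\le\pi/L$. Then $\mathcal D\lesssim L^{-1}\mathcal D^{1/2}+L^{-1/5}\mathcal D$, and hence $\mathcal D\lesssim L^{-2}$. It follows that $|\bar k-k_L|\le M/L$, with $M$ depending only on $g$.

Now take $\kappa=\bar k$. The negative term vanishes, so $\mathcal D=0$. Thus $U$ is, up to a constant, a translate of the function $U_*$ belonging to $L$ and $\kappa$. Its minimal period is $2\pi/\kappa$, because $\beta_*\ne0$.

By Lemma~\ref{lem:dual}, $u$ determines $w$ up to a constant. A shift by one period of $u$ therefore changes $w$ by a constant, which vanishes because $w$ is $2\ell$-periodic. This proves a) and b). Part c) follows from Proposition~\ref{prop:per}$(ii)$, Lemma~\ref{lem:profile} and $F(U_*)=j(\kappa)+O(L^{-2})$.
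\end{proof}

\section{Minimizers with more than one frequency}\label{sec:conv}

Here we prove Theorem~\ref{thm:converse}, and $g$ is only assumed admissible. By \eqref{F},
\begin{equation}\label{crude}
F(U)-L^2\|g_-\|^2\ge\sum_k\big(k^{-2}\|\varphi_k'\|^2+k^2\|\varphi_k\|^2\big)+\tfrac14L^2\|\rho_U-b^2\|^2 .
\end{equation}

\begin{lemma}[Two frequencies]\label{lem:two}
Let $k_1\ne k_2$ be positive, and let $b_1,b_2\in\mathcal H\cap W^{2,\infty}(\omega)$ satisfy $b_1^2+b_2^2=b^2$. Then
\[
\min F\le L^2\|g_-\|^2+\sum_{n=1,2}\big(k_n^{-2}\|b_n'\|^2+k_n^2\|b_n\|^2\big)+o(1).
\]
\end{lemma}
\begin{proof}
Choose $\kappa_n\in\K$ with $\kappa_n\to k_n$, and a smooth $\varsigma$ which vanishes near $0$ and equals $1$ on $[1,\infty)$. Let
\[
U=\sqrt2\,\varsigma\big(\sqrt L\operatorname{dist}(x,\Gamma)\big)\sum_n\kappa_n^{-1}b_n\sin\kappa_ny .
\]
Then $B(U)$ converges to the sum in the statement, and $L^2\|\rho_U/2-g\|^2=L^2\|g_-\|^2+O(L^{-1/2})$. In the cutoff region $U_{xx}=O(L^{1/2})$ and $U_{yy}=O(L^{-1/2})$, so $\det\nabla^2U$ is bounded. Its nonzero frequencies stay away from $0$. Hence $N(U)\to0$ by \eqref{Nup}.
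\end{proof}

\begin{lemma}[A stress with two critical frequencies]\label{lem:sigma}
There is a nonconstant $\sigma\in L^\infty(0,1)$ with the following property. The lowest eigenvalue $e(t)$ of $-\partial_x^2+t^2-t\sigma$, with $\varphi(0)=\varphi'(1)=0$, is nonnegative for $t>0$. It vanishes at exactly two points $k_1^2$ and $k_2^2$, and $k_2/k_1$ is irrational.
\end{lemma}
\begin{proof}
Take $\sigma=\sigma_1/\varepsilon$ on $(0,\varepsilon)$ and $\sigma=\sigma_2$ on $(\varepsilon,1)$. As $\varepsilon\to0$, locally uniformly in the positive parameters,
\[
e(t)\to\tfrac{\pi^2}4+t^2-t\sigma_2,\qquad\varepsilon^2e(s/\varepsilon)\to e_0(s,\sigma_1).
\]
Here $e_0$ is the bottom of the spectrum of $-\partial_x^2+s^2-s\sigma_11_{(0,1)}$ on $(0,\infty)$, with Dirichlet condition. Near the zeros of these limits the convergence holds with all derivatives. Indeed, the eigenvalue solves
\[
\xi_1\cot(\varepsilon\xi_1)=\xi_2\tan((1-\varepsilon)\xi_2),\qquad\xi_1^2=e+t\sigma_1/\varepsilon-t^2,\quad\xi_2^2=e+t\sigma_2-t^2 .
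\]
After taking reciprocals in the first scaling, and multiplying by $\varepsilon$ in the second, this equation extends smoothly to $\varepsilon=0$ with a simple root.

For $\sigma_2=\pi$ the first limit is $(t-\pi/2)^2$. The second limit vanishes exactly on the curve
\[
s=-\xi\cot\xi,\qquad\sigma_1=-\frac{2\xi}{\sin2\xi},\qquad\xi\in(\pi/2,\pi),
\]
and $\partial_{\sigma_1}e_0<0$ there. Along this curve $s$ increases from $0$ to $\infty$, and $\sigma_1$ has a unique, nondegenerate minimum $\sigma_1^0$. So $e_0(\cdot,\sigma_1^0)$ is nonnegative, with a single nondegenerate zero $s_0$.

Consider the four equations $e=e'=0$ at $t=t_1$ and at $t=s/\varepsilon$, in the two scalings above. By the implicit function theorem they have, for small $\varepsilon$, a solution $(t_1,\sigma_2,s,\sigma_1)$ which is continuous in $\varepsilon$ and tends to $(\pi/2,\pi,s_0,\sigma_1^0)$. On fixed compact ranges of $t$, and of $\varepsilon t$, the function $e$ is then positive apart from these two zeros.

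It remains to check the other values of $t$. Since $\int_0^\varepsilon\varphi^2\le\varepsilon^2\|\varphi'\|^2$, the quadratic form is at least
\[
(1-t\sigma_1\varepsilon)\|\varphi'\|^2+(t^2-t\sigma_2)\|\varphi\|^2 .
\]
This is positive for small $t$ and for $\sigma_2<t<1/(\sigma_1\varepsilon)$. For $t>\sigma_1/\varepsilon$ the potential itself is positive. Finally, the ratio $s/(\varepsilon t_1)$ is continuous in $\varepsilon$ and tends to infinity, so its square root is irrational for suitable $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
\emph{Step 1: we show a).} By density there are $k_2\ne k_*$ and a smooth $\varphi$, with compact support in $\omega$, such that $q^\infty_{k_2}(\varphi)<0$. Apply Lemma~\ref{lem:two} with $k_1=k_*$, $b_2=t\varphi$ and $b_1=(b^2-t^2\varphi^2)^{1/2}$. The sum there equals
\[
\int_\omega\lambda b^2+q^\infty_{k_*}(b_1-b)+t^2q^\infty_{k_2}(\varphi)=2\|b\|\|b'\|+O(t^4)+t^2q^\infty_{k_2}(\varphi).
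\]
For small $t$ this is less than $2\|b\|\|b'\|$. In particular, \eqref{crude} gives $\rho_U\to b^2$ for minimizers.

If a) failed, then along a sequence of minimizers there would be $k\in\K$ with $\int(\rho_U-|\varphi_k|^2)\to0$. Then $|\varphi_k|\to b$ in $L^2$. The right side of \eqref{crude} is at least $2\|\varphi_k\|\,\big\||\varphi_k|'\big\|$, whose lower limit is at least $2\|b\|\|b'\|$. This is a contradiction.

\smallskip\noindent\emph{Step 2: we show b).} Let $b_1,b_2$ be positive ground states for $t=k_1^2$ and $t=k_2^2$ in Lemma~\ref{lem:sigma}. They are not proportional, since otherwise their equations would give $\sigma\equiv k_1^2+k_2^2$. Set $b=(b_1^2+b_2^2)^{1/2}$, and let $g=b^2/2$ on $[0,1]$ and $g=-x^2$ on $[-1,0]$. We have $b'(1)=0$ and
\[
b''=\frac{b_1b_1''+b_2b_2''}b+\frac{(b_1b_2'-b_2b_1')^2}{b^3}.
\]
The Wronskian is $O(x^3)$, so $|b''|\le Cb$ and $g$ is admissible. By Lemma~\ref{lem:two}, $\min F\le L^2\|g_-\|^2+\int_0^1\sigma b^2+o(1)$.

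Suppose that a sequence of minimizers $U$ has bounded periods. Passing to multiples of the periods and to a subsequence, we may assume that the spectrum of $U$ lies in $\kappa_L\mathbb Z$ with $\kappa_L\to\kappa_0\in(0,\infty)$. By \eqref{crude}, along a further subsequence $\varphi_{n\kappa_L}\rightharpoonup\psi_n$ in $H^1$ for each $n\ge1$, and $\sum_{n>n_0}\|\varphi_{n\kappa_L}\|^2\lesssim n_0^{-2}$. Hence $\sum_n|\psi_n|^2=b^2$, and each $\psi_n$ vanishes on $[-1,0]$. Lower semicontinuity in \eqref{crude} gives
\[
\sum_n\int_0^1(n\kappa_0)^{-2}|\psi_n'|^2+\big((n\kappa_0)^2-\sigma\big)|\psi_n|^2\le0 .
\]
By Lemma~\ref{lem:sigma} every summand is nonnegative. So $\psi_n\ne0$ only if $n\kappa_0\in\{k_1,k_2\}$, and then $\psi_n$ is a multiple of the corresponding ground state. As $k_2/k_1$ is irrational, this happens for only one $n$. Then $b$ is a multiple of $b_1$ or of $b_2$, so $b_1$ and $b_2$ are proportional. This contradiction proves b).
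\end{proof}

\end{document}
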